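# The exact scope of the Explicit Mathematics Theme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanders's Explicit Mathematics Theme (EMT) is the observation, verified for a list of theorems $T$, that the nonstandard version $T^*$ and the uniform version $UT$ are provably equivalent. We replace the list by necessary and sufficient conditions. Over his base theory with $(\exists^2)$, we characterise the $\Pi^1_2$ statements that satisfy the EMT, and we give a general condition under which $(\exists^2)$ can be dropped. Relative to true second-order arithmetic, we classify second-order statements of arbitrary complexity at three levels of quantifier-free choice. As an application we find the least fragments of quantifier-free choice that yield the EMT for $\mathrm{ATR}_0$ and for $\Pi^1_1$-comprehension.

## 1. Introduction

### 1.1 Setting

Let $\mathsf H=\mathrm{RCA}_0^\omega$ be Kohlenbach's base theory [K]. Let $\mathsf N=\mathrm{RCA}_0^\Omega$ be the system displayed in [S1, §2.1], as axiomatised in [BS]. It adds to $\mathsf H$ a predicate $\mathrm{st}$. Closed terms are standard, $\mathrm{st}$ respects equality and application, and numbers below a standard number are standard. The remaining axioms are Idealisation and two schemes for internal (that is, $\mathrm{st}$-free) formulas $\psi$:

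- $\mathrm{HAC}_{\rm int}$: $\forall^{\rm st}x\,\exists^{\rm st}y\,\psi\to\exists^{\rm st}\Phi\,\forall^{\rm st}x\,\exists y\in\Phi x\ \psi$, where $\Phi x$ is a finite list and parameters are allowed.
- PF-TP: $\forall^{\rm st}x\,\psi(x)\to\forall x\,\psi(x)$, where no parameters are allowed.

Tuples and finite lists are coded by closed terms. The entries of a standard list are standard.

For an internal sentence $T\equiv\forall x\,\exists y\,\varphi(x,y)$, put

$$
\begin{aligned}
T^*&:\quad \forall^{\rm st}x\,\exists^{\rm st}y\ \varphi(x,y),\\
UT&:\quad \exists\Phi\,\forall x\ \varphi(x,\Phi x),\\
LT&:\quad \exists\Phi\,\forall x\,\exists y\in\Phi x\ \varphi(x,y),\\
WT&:\quad \forall\Psi\,\exists\Phi\,\forall x\in\Psi\Phi\ \exists y\in\Phi x\ \varphi(x,y),\\
\mathrm{Seq}(T)&:\quad \forall (x_n)_n\,\exists (y_n)_n\,\forall n\ \varphi(x_n,y_n).
\end{aligned}
$$

The EMT for $T$ is the equivalence $T^*\leftrightarrow UT$. A hypothesis $A(x)$ is absorbed into $\varphi\equiv(A\to B)$. Sanders often writes $A^{\rm st}$ for the hypothesis in $T^*$; Remark 1 covers that variant.

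*Reals* are objects of type 1. We call $T$ *second-order* if $x,y$ are reals and $\varphi$ is a formula of second-order arithmetic, and $\Pi^1_2$ if moreover $\varphi$ is arithmetical. A *third-order* sentence is an internal sentence whose variables have type level at most 2.

The axioms $(\exists^2)$ and $(S^2)$ assert that a functional decides, respectively, whether a real has a zero and whether a tree on $\mathbb N$ has a path. The scheme $\text{QF-AC}^{\sigma,\tau}$ is choice for $\forall x^\sigma\exists y^\tau$ followed by a quantifier-free formula. We also use the following principles.

- $\Pi^0_1$-TRANS: a standard real with a zero has a standard zero.
- $\Pi^1_1$-TRANS: a standard tree on $\mathbb N$ with a path has a standard path. This is equivalent to the form in [S1], since both forms imply $\Pi^0_1$-TRANS.
- TR: $\forall^{\rm st}x\,(\exists z\,\theta(x,z)\to\exists^{\rm st}z\,\theta(x,z))$, for every second-order $\theta$ with all parameters shown.
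- STP: every binary sequence agrees at all standard arguments with a standard binary sequence.

### 1.2 Previous results

Sanders [S1] treats the EMT one theorem at a time. For weak König's lemma, $\Sigma^0_1$-separation, and the intermediate value and maximum theorems, both sides are equivalent to $(\exists^2)$. He also treats the fan theorem and related principles. For ATR he assumes $(\exists^2)$ and $\text{QF-AC}^{1,1}$. At the level of $(S^2)$ he states equivalences over STP and $\text{QF-AC}^{1,1}$. His Conjecture 3.17 proposes a general pattern for theorems of $\mathrm{ACA}_0$.

Further individual equivalences appear in [S2], [BS, §4] and [S3]. The last two often use stronger choice, notably $\text{QF-AC}^{2,1}$, and show that various equivalences fail without PF-TP. A template for extracting uniform equivalences from nonstandard proofs is given in [S4]. I know of no earlier necessary and sufficient condition for the EMT, and no earlier proof that the choice assumptions are needed.

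### 1.3 Results

The first theorem determines what $T^*$ says in ordinary terms.

**Theorem A.**

1. Let $T$ have arbitrary types, and let $\Delta$ be a set of internal sentences. Then $\mathsf N+\Delta+T^*$ and $\mathsf H+\Delta+WT$ prove the same internal sentences.
2. Let $T$ be $\Pi^1_2$, and let $\Delta$ be a set of third-order sentences. Then $\mathsf N+(\exists^2)+\Delta+T^*$ and $\mathsf H+(\exists^2)+\Delta+\mathrm{Seq}(T)$ prove the same third-order sentences.

Write $x|k$ for the initial segment of $x$ of length $k$. Call a second-order $T$ *list-discontinuous* if $\mathsf H$ proves that there are a real $a$ and functionals $\nu,\xi$ such that, for every finite list $w$ of reals and every $k$:

- $\xi(w,k)|k=a|k$;
- if $y|\nu(w)=v|\nu(w)$ for some $v\in w$, then $\neg\varphi(\xi(w,k),y)$.

Thus arbitrarily small perturbations of $a$ defeat any finite list of approximate answers.

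**Theorem B (the EMT for $\Pi^1_2$ statements).** Let $T$ be $\Pi^1_2$, and let $\Gamma$ be any set of second-order sentences, possibly empty.

1. $\mathsf N+(\exists^2)+\Gamma\vdash T^*\leftrightarrow UT$ if and only if, for some $k\in\mathbb N$, the theory $\mathrm{ACA}_0+\Gamma+\mathrm{Seq}(T)$ proves
$$J_k(T):\qquad \exists z\,\forall x\,\exists y\le_{\rm Tur}(x\oplus z)^{(k)}\ \varphi(x,y).$$
2. If $T$ is list-discontinuous, the same holds with $(\exists^2)$ deleted.
3. If $T$ is list-discontinuous and provable in $\mathrm{ACA}_0$, then
$$\mathsf N\vdash\ T^*\leftrightarrow UT\leftrightarrow(\exists^2)\leftrightarrow\Pi^0_1\text{-TRANS}.$$

Part 3 covers the four examples of [S1, §3], with continuous functions given by codes. It also covers WWKL and Brouwer's fixed point theorem, which are conjectured there, and Ramsey's theorem for pairs.

Let $\mathrm{Th}$ be the set of true second-order sentences, and let $\mathrm{AC}_j=\bigcup_\tau\text{QF-AC}^{j,\tau}$. Put $P_T=\{(x,y):\varphi(x,y)\}$. A map $f$ on reals is *arithmetical* if the relation $f(x)(i)=j$ is arithmetical in $x$ and a fixed real parameter. A binary relation on reals is *total* if every real is in its domain.

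**Theorem C (the EMT for all second-order statements).** Let $T$ be a true second-order sentence. Let $\mathsf B$ be any theory with
$$\mathsf N+(\exists^2)+\mathrm{Th}\ \subseteq\ \mathsf B\ \subseteq\ \mathsf N+(\exists^2)+\mathrm{Th}+\mathrm{TR}+\mathrm{STP}.$$

1. $\mathsf B\vdash T^*\leftrightarrow UT$ if and only if $P_T$ contains the graph of an arithmetical map. The same holds for $\mathsf B+\mathrm{AC}_0$.
2. $\mathsf B+\text{QF-AC}^{1,1}\vdash T^*\leftrightarrow UT$ if and only if $P_T$ contains a total analytic relation. The same holds for $\mathsf B+\mathrm{AC}_1$.
3. $\mathsf N+\mathrm{TR}+\text{QF-AC}^{2,1}\vdash T^*\leftrightarrow UT$, with no condition on $P_T$.

For false $T$, the theory $\mathsf B$ refutes both sides, since each implies $T$.

**Corollary D.** Let $m,n$ be pure types.

1. $\mathsf N+(\exists^2)+\text{QF-AC}^{m,n}$ proves $\mathrm{ATR}^*\leftrightarrow\mathrm{UATR}$ if and only if $m\ge1$ and $n\ge1$.
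2. $\mathsf N+\text{QF-AC}^{m,n}$ proves $\Pi^1_1\text{-TRANS}\leftrightarrow(S^2)$ if and only if $m\ge2$ and $n\ge1$.
3. $\mathsf N+\Pi^1_1\text{-TRANS}$ and $\mathsf H+(\exists^2)+\Pi^1_1\text{-CA}_0$ prove the same third-order sentences.

Parts 1 and 2 remain true when any of $\mathrm{Th}$, TR and STP are added.

Thus the choice assumption in [S1, Theorem 6.1] is optimal. In contrast, the equivalence $\Pi^1_1\text{-TRANS}\leftrightarrow(S^2)$ stated in [S1, §7] is not provable in $\mathsf N+\mathrm{STP}+\text{QF-AC}^{1,1}$. That paper also invokes extra constants for particular functionals, from an early version of [BS]. They are not part of the displayed system or of the base theory in the final version of [BS], and are not included here.

The criteria in Theorems B and C are exact from $(\exists^2)$ upwards. I do not claim a full classification below that level. For statements with higher-type inputs, such as the one for the fan functional, only Theorem A(1) applies.

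## 2. The internal content of $T^*$

We use two published facts.

**(F1)** Let $\Delta$ be a set of internal sentences and $\psi(u,v)$ an internal formula. If $\mathsf N+\Delta\vdash\forall^{\rm st}u\,\exists^{\rm st}v\,\psi$, then $\mathsf H+\Delta\vdash\exists V\,\forall u\,\exists v\in Vu\ \psi$.

This is the soundness theorem of [BS, §3.2], which builds on [BBS]. As explained there, its proof applies to the versions based on PA, PRA and EFA. See also [S3, Theorem 2.5].

**(F2)** Over $\mathsf H$, $(\exists^2)$ is equivalent to the existence of the functional $\mu$ returning the least zero of a real, or $0$ if there is none [K, §3].

Given $\mu$, arithmetical formulas are decided by terms, and $\text{QF-AC}^{\sigma,0}$ holds for every $\sigma$. By PF-TP, $\mu$ is standard if it exists. In that case the least witness of an arithmetical formula with standard parameters is standard.

**Remark 1.** For standard $x$, we therefore have $A^{\rm st}(x)\leftrightarrow A(x)$ under $(\exists^2)$ when $A$ is arithmetical. Under TR this holds for all second-order $A$. So Theorem B(1) and the unprovability assertions of Theorem C also hold with $A^{\rm st}$ as the hypothesis in $T^*$. If $A$ is $\Pi^0_1$, then $A\to A^{\rm st}$, so that variant implies our $T^*$. Theorem B(2) and B(3) then hold for it as well.

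**Proof of Theorem A(1).** First,
$$\mathsf N\vdash\ UT\to LT\to T^*\to WT.\tag{1}$$
The first implication is trivial. For the second, PF-TP supplies a standard witness to $LT$. For the third, PF-TP lets us assume that $\Psi$ is standard. By $\mathrm{HAC}_{\rm int}$ there is a standard $\Phi$ such that $\Phi x$ contains a solution for every standard $x$. Every entry of $\Psi\Phi$ is standard, so $\Phi$ is as required.

Conversely, suppose $\mathsf N+\Delta+T^*\vdash\chi$, where $\chi$ is internal. Then $\mathsf N+\Delta+\neg\chi$ proves that some standard $x$ has no standard solution. Hence it proves
$$\forall^{\rm st}\Phi\,\exists^{\rm st}x\,\forall y\in\Phi x\ \neg\varphi(x,y).$$
By (F1), $\mathsf H+\Delta+\neg\chi$ proves
$$\exists\Psi\,\forall\Phi\,\exists x\in\Psi\Phi\ \forall y\in\Phi x\ \neg\varphi(x,y).$$
This is $\neg WT$. ∎

## 3. List-discontinuity

**Lemma 2.** If $T$ is list-discontinuous, then $\mathsf H\vdash WT\to(\exists^2)$.

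*Proof.* We use Grilliot's trick (see [K, §3]) twice. Assume $\neg(\exists^2)$ and fix $a,\nu,\xi$. Given $\Phi$, put $w=\Phi a$ and $x_k=\xi(w,k)$. Let $c(x)$ be the number coding the list $\langle y|\nu(w):y\in\Phi x\rangle$.

For a real $f$, define
$$x[f](i)=\begin{cases}x_k(i)&\text{if the first zero of $f$ is $k\le i$},\\ a(i)&\text{if $f$ has no zero $\le i$}.\end{cases}$$
Since $x_k|k=a|k$, we have $x[f]=x_k$ if the first zero of $f$ is $k$, and $x[f]=a$ if $f$ has no zero.

Suppose $c(x_k)\ne c(a)$ for every $k$. Then $f$ has a zero exactly when $c(x[f])\ne c(a)$, which gives $(\exists^2)$. So the real $f_\Phi(k)=|c(x_k)-c(a)|$ has a zero. If $k$ is its first zero, every entry of $\Phi x_k$ agrees with an entry of $w$ up to $\nu(w)$. Hence no entry of $\Phi x_k$ solves $x_k=x[f_\Phi]$.

The functional $\Psi\Phi=\langle x[f_\Phi]\rangle$ is given by a term in $a,\nu,\xi$, because only bounded searches occur. It refutes $WT$. ∎

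The following $\Pi^1_2$ theorems of $\mathrm{ACA}_0$ are list-discontinuous. Write $w=\langle v_0,\dots,v_{m-1}\rangle$, and use the usual codings of strings and pairs.

1. *Finding a zero.* Here $\varphi$ is $\exists n\,x(n)=0\to x(y(0))=0$, and $T^*$ is $\Pi^0_1$-TRANS. Take $a=111\cdots$ and $\nu=1$. Put a single zero beyond $k$ and all the $v_i(0)$.

2. *WKL and WWKL.* Let $a$ be the full binary tree and $\nu=m+1$. Delete the nodes of length at least $\max(k,\nu)$ that extend some $v_i|\nu$. At least half of every level remains.

3. *$\Sigma^0_1$-separation.* Let $a$ consist of two empty enumerations, and take $\nu=m$. After stage $k$, enumerate each $i<m$ on the side that contradicts $v_i(i)$.

4. *The intermediate value, maximum, and Brouwer fixed point theorems.* Code points and functions by fast Cauchy sequences of rational points and rational piecewise linear functions. Take $\nu$ large enough that the segments $v_i|\nu$ confine points to rational closed boxes of total volume less than 1. Choose a rational point $q$ of the unit interval or cube outside these boxes. Put $\varepsilon=2^{-k-2}$. Respectively, perturb $0$ to $\varepsilon(q-t)$, perturb $0$ to $-\varepsilon|q-t|$, and perturb the identity to $(1-\varepsilon)t+\varepsilon q$. In each case the only solution is $q$.

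5. *Ramsey's theorem for pairs and two colours,* with solutions given by increasing enumerations. Let $a$ be the constant colouring $0$ and $\nu=2$. Choose $\ell$ above $k$ and all the $v_i(1)$. Give $\{i<j\}$ colour $0$ exactly when $j<\ell$.

For $\Pi^1_2$ statements, Theorem B(3) is a corrected form of the first half of [S1, Conjecture 3.17]. The conjecture assumes instead that $T$ implies WKL in Bishop's constructive mathematics, and this is not enough. The dichotomy $x\le0\lor x\ge0$ implies WKL there [I]. Its nonstandard version is provable in $\mathsf N$, since both possible answers are standard, whereas $(\exists^2)$ is not.

## 4. Generated models and the $\Pi^1_2$ case

### 4.1 The models

We use a variant of Hunter's term models [Hu]. Related generated type structures appear in [NS].

Let $K$ be a model of $\mathrm{ACA}_0$, not necessarily an $\omega$-model. Regard its numbers and its functions of several arguments as objects of level at most 1. Let $\mathfrak F$ be the full set-theoretic type structure over the numbers of $K$. Let $\mathcal G$ be a set of level-2 functionals on $K$ that includes $\mu$ and the recursor $R_0$. Extend them by the value $0$ to arguments outside $K$.

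Let $D\subseteq\mathfrak F$ be generated under application by $K$, $\mathcal G$ and the combinators. It is closed under $\lambda$-definition. Any $\lambda$-term of type 0 whose constants and free variables have level at most 2 has a long normal form
$$h\,(\lambda\vec n_1.t_1)\cdots(\lambda\vec n_j.t_j).\tag{2}$$
Here $h$ is a constant or variable, the $\vec n_i$ are possibly empty tuples of number variables, and the $t_i$ are again type-0 terms of this form.

**Lemma 3.** Suppose every element of $D$ of level at most 1 lies in $K$. Then $D$ has a quotient satisfying $\mathsf H+(\exists^2)$ whose part of level at most 1 is $K$. Its level-2 objects are the restrictions to $K$ of those in $D$.

*Proof.* On $D$, let $\sim$ be equality at type 0, and put $f\sim g$ if $fa\sim gb$ whenever $a\sim b$. This is a partial equivalence relation. At level at most 1 it is equality. At level 2 it is agreement on arguments from $K$.

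All generators and combinators are therefore self-related, and so is every element of $D$. The quotient is extensional and satisfies the defining equations of the constants. Quantifier-free induction is inherited from $K$. Finally, $\mu$ gives $(\exists^2)$ and $\text{QF-AC}^{1,0}$. ∎

Call a set $C$ of maps $\mathbb N^{\mathbb N}\to\mathbb N^{\mathbb N}$ a *clone* if it contains the arithmetical maps and is closed under composition, pairing, and parallelisation. The parallelisation of $f$ is the map $(x_n)_n\mapsto(fx_n)_n$.

We apply Lemma 3 in three cases. In each, induction on (2) verifies its hypothesis and the description given.

**(a)** Let $K,\mathcal G$ be the objects of level at most 2 in a model $M$ of $\mathsf H+(\exists^2)$. Normal terms evaluate as they do in $M$. So the resulting model $M'$ has the same objects of level at most 2 and satisfies the same third-order sentences.

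**(b)** Let $\mathcal G=\{R_0,\mu\}$. Normal terms with free variables of level at most 1 are arithmetically definable over $K$. So every functional $\Phi$ of type $1\to1$ in the model has a parameter $z\in K$ and an ordinary integer $k$ with $\Phi x\le_{\rm Tur}(x\oplus z)^{(k)}$ for all $x$.

**(c)** Let $K$ be the full standard model and $\mathcal G=C\cup\{R_0,\mu\}$, where $C$ is a clone. For a normal term $t[x,\vec n]$, the map $x\mapsto\lambda\vec n.t$ belongs to $C$, up to coding of tuples. Indeed, a head from $C$ is handled by parallelisation, and every other head by an arithmetical map. So the resulting model $M(C)$ contains all reals, and its objects of type $1\to1$ are exactly the members of $C$.

### 4.2 Reduction to the sequential version

**Proposition 4.** Let $T$ be second-order, and let $\Delta\cup\{\chi\}$ consist of third-order sentences. If $\mathsf N+(\exists^2)+\Delta+T^*\vdash\chi$, then $\mathsf H+(\exists^2)+\Delta+\mathrm{Seq}(T)\vdash\chi$.

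*Proof.* Let $M$ satisfy the latter theory, and form $M'$ as in (a). By Theorem A(1), it suffices to show that $M'\models WT$.

A *table* is a sequence $(a_n,b_n)_n$ in $M'$ such that $\varphi(a_n,b_n)$ holds for every $n$, and $a_n=a_{n'}$ implies $b_n=b_{n'}$. A functional $\Phi$ *obeys* the table if $\Phi a_n=\langle b_n\rangle$ for all $n$. Tables exist, and by $\mu$ every table is obeyed by some $\Phi\in M'$.

Any table can be extended to cover a given sequence $(c_n)$ in $M'$. To see this, take solutions $(d_n)$ from $\mathrm{Seq}(T)$. Assign to $c_n$ its old answer if it has one. Otherwise assign $d_{n'}$, where $n'$ is least with $c_{n'}=c_n$. Interleave the old and new pairs.

*Claim.* Let $t[\Phi,\vec n]$ be a normal term of type 0 with parameters of level at most 2. Every table has an extension $q$ such that $\lambda\vec n.t[\Phi,\vec n]$ is the same function for all $\Phi$ obeying $q$.

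Argue by induction on (2), outside the model. Extend the table successively for $t_1,\dots,t_j$. The arguments of $h$ then no longer depend on $\Phi$. If $h$ is not $\Phi$, we are done. If $h$ is $\Phi$, its real arguments, as $\vec n$ varies, form a sequence in $M'$. Extend the table to cover that sequence. This proves the claim.

Now let $\Psi\in M'$. By the construction of $M'$, the value $\Psi\Phi i$ is given by such a term. So there is a table for which $\Psi\Phi$ is a fixed list $w$ whenever $\Phi$ obeys it. Extend the table to cover the entries of $w$. Any $\Phi$ obeying this extension witnesses $WT$ for $\Psi$. ∎

**Proof of Theorem A(2).** By Proposition 4, it remains to prove $T^*\to\mathrm{Seq}(T)$ in $\mathsf N+(\exists^2)$ for arithmetical $\varphi$.

By PF-TP we may assume that $(x_n)$ is standard. Take a standard $\Phi$ from $\mathrm{HAC}_{\rm int}$. Using $\mu$, let $y_n$ be the first solution of $x_n$ in $\Phi x_n$, or $0$ if there is none. The sequence $(y_n)$ is standard, and $\varphi(x_n,y_n)$ holds for all standard $n$. The least $n$ at which it fails would be standard. So it never fails. ∎

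### 4.3 Proof of Theorem B

In $\mathsf H+(\exists^2)$, $J_k(T)$ implies $UT$. Indeed, use $\mu$ to compute $(x\oplus z)^{(k)}$ and then to find the least index of a total function, computable from this jump, that solves $x$. Together with Theorem A(2) and (1), this proves sufficiency in part 1.

For necessity, suppose $\mathrm{ACA}_0+\Gamma+\mathrm{Seq}(T)$ proves no $J_k(T)$. Since $J_k(T)$ implies $J_{k+1}(T)$, compactness gives a model $K$ of this theory in which every $J_k(T)$ fails. The model from (b) then satisfies
$$\mathsf H+(\exists^2)+\Gamma+\mathrm{Seq}(T)+\neg UT.$$
As $UT$ is third-order, Proposition 4 gives $\mathsf N+(\exists^2)+\Gamma+T^*\nvdash UT$.

Part 2 follows because, by (1) and Lemma 2, both $T^*$ and $UT$ imply $(\exists^2)$.

For part 3, we recall the well-known argument that $\mathrm{ACA}_0\vdash T$ implies $\mathrm{ACA}_0\vdash J_k(T)$ for some $k$. Otherwise, compactness gives a model containing an $x$ with no solution computable from any $x^{(k)}$, $k\in\mathbb N$. The reals computable from these jumps form a model of $\mathrm{ACA}_0+\neg T$, a contradiction.

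Hence $\mathsf N$ proves $(\exists^2)\to UT\to T^*\to(\exists^2)$. Applying this to Example 1 of Section 3 adds $\Pi^0_1$-TRANS to the equivalence. ∎

## 5. Models containing all reals

Fix a clone $C$, and let $\mathfrak F$ and $D$ be as in (c). The next lemma says that a given real-valued functional in $D$ cannot distinguish an arbitrary object from a suitable one coded by a real. The proof uses a logical relation, in the tradition of Friedman [F].

**Lemma 5.** For each type $\tau$ there is $e_\tau\in D_{1\to\tau}$ with the following property. For every $G\in D_{\tau\to1}$ and every $Y\in\mathfrak F_\tau$, there is a real $r$ with $G(e_\tau r)=G(Y)$.

*Proof.* Given $G$ and $Y$, close off in $\omega$ steps to obtain countable nonempty sets $X_\sigma\subseteq\mathfrak F_\sigma$ such that:

- $X_0=\mathbb N$, and $X$ is closed under application;
- $X$ contains $Y$ and the generators and combinators from which $G$ is built;
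- distinct elements of $X_\sigma$ differ at some tuple of arguments from $X$.

Enumerate $X_\sigma=\{a^\sigma_n:n\in\mathbb N\}$, with $a^\tau_0=Y$. For $\sigma=\sigma_1\to\dots\to\sigma_k\to0$, put
$$r(\sigma,n,n_1,\dots,n_k)=a^\sigma_n\,a^{\sigma_1}_{n_1}\cdots a^{\sigma_k}_{n_k}.$$
Code all these numbers as one real $r$. By recursion on types, define $u_\sigma:0\to\sigma$ and $d_\sigma:\sigma\to0$ by
$$
\begin{aligned}
u_\sigma n\,b_1\cdots b_k&=r(\sigma,n,d_{\sigma_1}b_1,\dots,d_{\sigma_k}b_k),\\
d_\sigma b&=\text{the least $n$ with }\ \forall\vec n\ \ b(u_{\sigma_1}n_1)\cdots(u_{\sigma_k}n_k)=r(\sigma,n,\vec n),
\end{aligned}
$$
where $d_\sigma b=0$ if there is no such $n$. These are fixed terms in $r$ and $\mu$. So $e_\tau=\lambda r.\,u_\tau0$ belongs to $D$ and does not depend on $G$ or $Y$.

Define $b\approx a$, for $b\in\mathfrak F_\sigma$ and $a\in X_\sigma$, to be equality at type 0. At function types, it means that $bb'\approx aa'$ whenever $b'\approx a'$. We show by simultaneous induction on $\sigma$ that

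(i) $u_\sigma n\approx a^\sigma_n$, and

(ii) $b\approx a$ implies $a^\sigma_{d_\sigma b}=a$.

For (i), suppose $b_i\approx a_i$ for each $i$. By (ii) at lower types, $d_{\sigma_i}b_i$ is an index of $a_i$. Hence $u_\sigma n\,\vec b=a^\sigma_n\vec a$.

For (ii), apply (i) at lower types. The condition on $n$ in the definition of $d_\sigma b$ then says that $a^\sigma_n$ and $a$ agree on all tuples from $X$. By the choice of $X$, this means $a^\sigma_n=a$.

At level at most 1, $\approx$ is equality, since $X_0=\mathbb N$. So every element of $X$ of level at most 2 is self-related. So are the combinators in $X$, and therefore $G\approx G$. By (i), $e_\tau r\approx Y$. Thus $G(e_\tau r)\approx G(Y)$, and these two reals are equal. ∎

Call $C$ *selective* if, whenever $f\in C$ and $\forall x\,\exists r\ f\langle x,r\rangle(0)=0$, there is $g\in C$ with $\forall x\ f\langle x,gx\rangle(0)=0$.

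**Lemma 6.** $M(C)\models\mathrm{AC}_0$. If $C$ is selective, then $M(C)\models\mathrm{AC}_1$.

*Proof.* Write the quantifier-free matrix as $GxY=0$, with $G\in D$, and suppose that every $x$ has a witness $Y^\tau$. By Lemma 5, every $x$ has a real $r$ with $Gx(e_\tau r)=0$.

If $x$ ranges over numbers, choose such a real $gx$ for each $x$. This sequence is coded by a real, so it lies in $D$. If $x$ ranges over reals, the test $Gx(e_\tau r)=0$ is computed by a member of $C$, by (c). Selectivity then supplies $g\in C$. In both cases $\lambda x.\,e_\tau(gx)\in D$ is a choice functional. ∎

**Proposition 7.** If $\Delta$ is a set of internal sentences true in $M(C)$, then $\mathsf N+\Delta+\mathrm{TR}+\mathrm{STP}$ is consistent.

*Proof.* Call $T$ *admissible* if it is true in $\mathfrak F$ and has the form $\forall x\,\exists y\,\psi(txy)$. Here $x,y$ have arbitrary types, $t$ is a closed term with real values, and $\psi$ is second-order.

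*Step 1: if $T$ is admissible, then $M(C)\models WT$.* Given $\Psi\in D$, let $G\Phi$ be the real coding the finite array
$$\big\langle\,\langle txy:y\in\Phi x\rangle:x\in\Psi\Phi\,\big\rangle.$$
Then $G\in D$. Choose $Y\in\mathfrak F$ such that $Yx$ contains a solution for every $x$. Every row of $GY$ contains a real satisfying $\psi$. By Lemma 5 there is $\Phi\in D$ with $G\Phi=GY$. Since $M(C)$ contains all reals, it evaluates $\psi$ correctly. So $\Phi$ witnesses $WT$ for $\Psi$.

*Step 2: TR and STP follow from sentences $T^*$ with $T$ admissible.* For TR, use $\forall x\,\exists y\,(\exists z\,\theta(x,z)\to\theta(x,y))$.

For STP, we use the covering argument of [S3, §3]. Let $T$ say that, for each $F$ of type 2, there is a finite list $w$ of binary sequences such that the cylinders $[g|F(g)]$, $g\in w$, cover Cantor space. It is true by compactness. Its matrix is a second-order property of $w$ and the values of $F$ on $w$. So it is admissible.

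Suppose a binary sequence $f$ violates STP. Then for every standard binary $g$ there is a standard $n$ with $f|n\ne g|n$. Apply $\mathrm{HAC}_{\rm int}$ and take maxima. This gives a standard $F$ with $f|F(g)\ne g|F(g)$ for every standard binary $g$. The standard list supplied by $T^*$ for $F$ then fails to cover $f$, a contradiction.

*Step 3.* By tupling, finitely many admissible sentences combine into one admissible $T$ such that $T^*$ implies all their starred versions. An inconsistency would therefore give $\mathsf N+\Delta+T^*\vdash0=1$ for a single admissible $T$. By Theorem A(1), $\mathsf H+\Delta+WT$ would be inconsistent. But $M(C)$ satisfies it. ∎

## 6. A selective clone that avoids a given relation

**Proposition 8.** Assume the continuum hypothesis. Let $P$ be a binary relation on reals that contains no total analytic relation. Then there is a selective clone with no member whose graph is contained in $P$.

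*Proof.* A *program* is a finite term built from symbols for the arithmetical maps by composition, pairing, parallelisation, and a unary operation $\mathrm{sel}$. There are $\aleph_1$ programs.

An *oracle* $q$ is a partial function from pairs (program, real) to reals. Each program $\pi$ defines a partial map $\pi^q$. We put
$$(\mathrm{sel}\,\rho)^q(x)=q(\rho,x).$$
The other operations have their usual meanings, and are defined exactly when all the values they use are defined.

A *$\pi$-entry* is an entry at a pair $(\rho,u)$ such that $\mathrm{sel}\,\rho$ is a subterm of $\pi$. By induction on $\pi$, a defined value $\pi^q(x)$ persists under extensions of $q$. It uses only countably many entries, all of them $\pi$-entries.

Call $q$ *sound* if, whenever $q(\rho,x)=r$, the value $\rho^q\langle x,r\rangle$ is defined and begins with $0$. Unions of chains of sound oracles are sound.

Build an increasing chain $(q_\alpha)_{\alpha<\omega_1}$ of countable sound oracles, starting from the empty oracle and taking unions at limits. Perform each of the following $\aleph_1$ tasks cofinally often, where $q$ denotes the current oracle.

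- *Task $(\pi,x,r)$.* If $q(\pi,x)$ is undefined, and $\pi^q\langle x,r\rangle$ is defined and begins with $0$, add the entry $q(\pi,x)=r$.
- *Task $\pi$.* If there are a countable sound $q'\supseteq q$ and an $x$ such that $\pi^{q'}(x)$ is defined and $(x,\pi^{q'}(x))\notin P$, pass to such a $q'$.

Let $Q=\bigcup_\alpha q_\alpha$, and let $C$ be the set of those $\pi^Q$ that are total. This is a clone.

*$C$ is selective.* Suppose $\pi^Q$ is total and every $x$ has an $r$ with $\pi^Q\langle x,r\rangle(0)=0$. Each such value is already defined at a countable stage. A later task $(\pi,x,r)$ ensures that $Q(\pi,x)$ is defined. Hence $(\mathrm{sel}\,\pi)^Q$ is total, and by soundness it selects witnesses.

*$C$ avoids $P$.* Suppose $\pi^Q$ is total and its graph is contained in $P$. Let $q$ be the oracle at a stage when task $\pi$ was considered. No extension of the kind sought by that task existed, since the resulting error would have persisted to $Q$. Therefore $P$ contains the relation
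$$E=\{(x,y):\pi^{q'}(x)=y\text{ for some sound $q'$ extending $q$ by countably many $\pi$-entries}\}.$$

The relation $E$ is analytic. Indeed, $\pi$ has finitely many subterms, so the extensions of $q$ by countably many $\pi$-entries can be coded as $q_z$, with $z$ in a Borel set of reals. By induction on subterms $\rho$ of $\pi$, the partial map $(z,x)\mapsto\rho^{q_z}(x)$ has Borel domain and is Borel measurable. The case of $\mathrm{sel}$ is a lookup in a countable table, and the other three operations preserve these properties. Soundness of $q_z$ need only be checked at the countably many new entries, so it is a Borel condition on $z$. Thus $E$ is a projection of a Borel set.

The relation $E$ is total. Given $x$, choose $\beta$ with $q\subseteq q_\beta$ and $\pi^{q_\beta}(x)$ defined. Let $q'$ consist of $q$ and the $\pi$-entries of $q_\beta$. The soundness of a $\pi$-entry depends only on $\pi$-entries, so $q'$ is sound. It also defines $\pi^{q'}(x)$.

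This contradicts the assumption on $P$. ∎

## 7. Proofs of Theorem C and Corollary D

**Sufficiency in Theorem C(1) and C(2).** Suppose $P_T$ contains the graph of an arithmetical map. Then $\mathrm{Th}$ contains the sentence saying that, for some parameter, its defining formula gives a solution for every $x$. With $\mu$ this yields $UT$.

Suppose instead that $P_T$ contains a total analytic relation. Then $\mathrm{Th}$ says that there is a tree $U$ with
$$\forall x\,\exists y,v\ (x,y,v)\in[U]\qquad\text{and}\qquad\forall x,y,v\,\big((x,y,v)\in[U]\to\varphi(x,y)\big).$$
Membership in $[U]$ is decided by $\mu$, so $\text{QF-AC}^{1,1}$ yields $UT$. In both cases $T^*$ follows by (1).

**Necessity in Theorem C(1) and C(2).** Suppose the stated condition on $P_T$ fails. For part 1, let $j=0$ and let $C$ be the clone of arithmetical maps.

For part 2, we may assume the continuum hypothesis. The collapse of the continuum to $\aleph_1$ by countable conditions adds no reals. So it changes neither $\mathrm{Th}$, nor the condition on $P_T$, nor provability. Let $j=1$, and take $C$ from Proposition 8.

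By (c) and Lemma 6, in both cases
$$M(C)\models(\exists^2)+\mathrm{Th}+\mathrm{AC}_j+\neg UT.$$
By Proposition 7, these sentences are consistent with $\mathsf N+\mathrm{TR}+\mathrm{STP}$. Since $T\in\mathrm{Th}$, TR gives $T^*$. Hence $\mathsf B+\mathrm{AC}_j\nvdash T^*\to UT$.

For part 3 we need one more lemma. It isolates a use of choice together with PF-TP whose idea comes from [BS, §4].

**Lemma 9.** Let $\varphi\equiv\forall z\,\theta(x,y,z)$, with $x,y,z$ reals. Then $\mathsf H+\text{QF-AC}^{2,1}$ proves that, if $\theta$ has a characteristic functional, then $WT\to LT$.

*Proof.* Assume $\neg LT$. For each $\Phi$ there is an $x$ such that every entry $y_i$ of $\Phi x$ has a $z$ with $\neg\theta(x,y_i,z)$. By $\text{QF-AC}^{0,1}$, these witnesses can be collected into one real $(z_i)_i$. Now $\text{QF-AC}^{2,1}$ chooses the pair $(x,(z_i)_i)$ as a function of $\Phi$. Its first component, viewed as a one-element list, refutes $WT$. ∎

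**Proof of Theorem C(3).** Work in $\mathsf N+\mathrm{TR}+\text{QF-AC}^{2,1}$. By Theorem B(3), $(\exists^2)$ holds. We show by induction on formulas that every second-order formula has a characteristic functional.

Only real quantifiers need attention. Suppose $\theta(x,z)$ has a characteristic functional, and consider
$$\forall x\,\exists y\,\forall z\,(\theta(x,z)\to\theta(x,y)).$$
Its starred version follows from TR. By (1) and Lemma 9, there is $\Phi$ with
$$\exists z\,\theta(x,z)\leftrightarrow\exists y\in\Phi x\ \theta(x,y)\qquad\text{for all }x.$$
The right side is decided by a finite search. This completes the induction.

Now $T^*$ implies $T$ by PF-TP. Since $\varphi$ has a characteristic functional, $T$ implies $UT$ by $\text{QF-AC}^{1,1}$. The converse is in (1). ∎

**Proof of Corollary D.** The schemes $\text{QF-AC}^{m,n}$ are monotone in both indices, and $(\exists^2)$ implies all those with $n=0$.

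(1) For $m,n\ge1$ this is [S1, Theorem 6.1]. Briefly, $\mathrm{ATR}^*$ implies ATR. Choice then selects, for each linear order and arithmetical operator, either a descending sequence or a hierarchy.

Conversely, an arithmetical solution map for ATR would make $x\mapsto x^{(\omega)}$ arithmetical. But $x^{(\omega)}\le_{\rm Tur}(x\oplus z)^{(k)}$ fails at $x=z$. Theorem C(1) therefore covers all cases with $m=0$ or $n=0$.

(2) Let $\varphi(x,y)$ say that if the tree $x$ has a path, then $y$ is one. Then $T$ is logically valid, and $T^*$ is $\Pi^1_1$-TRANS. It implies $\Pi^0_1$-TRANS, and hence $(\exists^2)$.

Given $(S^2)$, the formula $\varphi$ has a characteristic functional. So $\text{QF-AC}^{1,1}$ yields $UT$, and hence $T^*$. Given $T^*$ and $\text{QF-AC}^{2,1}$, Lemma 9 yields a witness $\Phi$ to $LT$. A tree $x$ has a path exactly when some entry of $\Phi x$ is a path, so $(S^2)$ follows.

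If $P_T$ contained a total analytic relation $E$, then a tree $x$ would be well-founded exactly when
$$\exists y\,\big((x,y)\in E\text{ and $y$ is not a path through }x\big).$$
This is impossible, because the set of well-founded trees is not analytic. By Theorem C(2), $\mathsf B+\mathrm{AC}_1$ does not prove $T^*\to UT$. It therefore does not prove $T^*\to(S^2)$. This covers all cases with $m\le1$ or $n=0$.

(3) Keep the same $T$. Over $\mathrm{ACA}_0$, $\mathrm{Seq}(T)$ is equivalent to $\Pi^1_1\text{-CA}_0$. This follows from [Si, Lemma VI.1.1], taking leftmost paths for one direction. By Proposition 4, it remains to derive $\mathrm{Seq}(T)$ from $T^*$.

By PF-TP, consider a standard sequence of trees $(x_n)$. Take a standard $\Phi$ from $\mathrm{HAC}_{\rm int}$. Let $y_n$ be the first entry of $\Phi x_n$ that is a path through $x_n$, or $0$ if there is none. Then $(y_n)$ is standard, and $\varphi(x_n,y_n)$ holds for all standard $n$.

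Form the standard tree whose nonempty nodes are the $n^\frown s$ such that $s\in x_n$ and $y_n$ is not a path through $x_n$. If $\varphi(x_n,y_n)$ fails for some $n$, this tree has a path. By $T^*$ it has a standard path. The first entry of that path is a standard $n$ at which $\varphi(x_n,y_n)$ fails, a contradiction. ∎
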